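\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Sharp Liouville-type theorems with boundary degeneracy]{Sharp Liouville-type theorems for fully nonlinear equations with boundary degeneracy in arbitrary domains}
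\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary degeneracy that forces every bounded viscosity solution of $u+F(x,\nabla u,\nabla^2u)=0$ to vanish when no boundary condition is imposed. The domain is arbitrary, and no structure condition on $F$ is required. If the degeneracy is measured by a modulus of the distance to the boundary, the Liouville property holds for the corresponding class of operators exactly when the modulus fails the Dini condition. In that case we also find the optimal growth class near the boundary. If the degeneracy varies freely from one Whitney cube to another, the property holds exactly when a series diverges along every infinite chain of cubes. The same criteria govern parabolic equations. These results strengthen theorems of Liu and Zhanpeisov.
\end{abstract}

\maketitle

\section{Introduction}

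This paper is concerned with the Liouville property of the equation
\begin{equation}\label{eq}
u+F(x,\nabla u,\nabla^2u)=0\quad\text{in $\Omega$,}
\end{equation}
where $\Omega\neq\R^n$ is a domain, $F:\Omega\times\R^n\times\Sy^n\to\R$ degenerates near $\partial\Omega$, and no boundary condition is given. We write $\Sy^n$ for the symmetric $n\times n$ matrices, $|X|$ for the operator norm, and $d(x)=\dist(x,\partial\Omega)$. Our starting point is the work of Liu and Zhanpeisov \cite{LZ}, who carried a theorem of Biagi and Punzo \cite{BP} on linear equations over to viscosity solutions of \eqref{eq}. Their basic assumptions are the following.
\begin{enumerate}
\item[(F1)] (Continuity) $F$ is continuous.
\item[(F2)] (Ellipticity) $F(x,p,X)$ is nonincreasing in $X$.
\item[(F3)] (Degeneracy) For every modulus of continuity $\omega$, the quantity
\[
\mu_\omega(\delta):=\sup\big\{|F(x,p,X)|:\ d(x)\le\delta,\ |p|\le\omega(\delta)/\delta,\ |X|\le\omega(\delta)/\delta^2\big\}
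\]
tends to $0$ as $\delta\to0$.
\item[(F4)] (Zero solution) $\sup_{x\in\Omega}|F(x,p,X)|\to0$ as $|p|+|X|\to0$.
\end{enumerate}
Under (F1)--(F4), they prove that a bounded solution vanishes in two situations. In \cite[Theorem 1.1]{LZ}, the domain satisfies an interior cone-type condition (A), and the solution is assumed to extend continuously to $\overline\Omega$. In \cite[Theorem 1.2]{LZ}, the domain is bounded and of class $C^2$, and $F$ satisfies a further structure condition (F5), which yields a global H\"older estimate.

We show that none of these additional hypotheses is needed. We also replace (F3) by a weaker condition which cannot be weakened further. Call any bounded continuous function $\omega:(0,2]\to(0,\infty)$ a \emph{rate}, and consider the following assumption for one fixed rate.
\begin{enumerate}
\item[(F3)$_\omega$] (Degeneracy at a single rate) $\mu_\omega(\delta)\to0$ as $\delta\to0$.
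\end{enumerate}
Set
\[
\omega^*(t)=\max_{t\le\delta\le2t}\omega(\delta),\qquad
W(s)=\int_{\min\{s,1\}}^1\frac{\omega^*(t)}{t}\,dt,\qquad
\Phi(x)=W(d(x))+|x|.
\]
The decisive condition is
\begin{equation}\label{div}
\int_0^1\frac{\omega^*(t)}{t}\,dt=\infty.
\end{equation}
If $\omega$ is a modulus of continuity, then $\omega^*(t)=\omega(2t)$, and \eqref{div} says that $\omega$ is not a Dini modulus. We write $u\le o(\Phi)$ if $u-\vep\Phi$ is bounded above for every $\vep>0$.

\begin{thm}[Sharp rate of degeneracy]\label{thm rate}
Let $\Omega\ne\R^n$ be any domain and let $\omega$ be a rate.
\begin{enumerate}
\item[(i)] Assume \eqref{div}, {\rm(F3)$_\omega$} and {\rm(F4)}. Then every viscosity subsolution of \eqref{eq} with $u\le o(\Phi)$ is nonpositive, and every viscosity supersolution with $-u\le o(\Phi)$ is nonnegative. In particular, every bounded viscosity solution vanishes.
\item[(ii)] If \eqref{div} fails, there is a linear operator $F=-\tr(A(x)X)$ satisfying {\rm(F1)}, {\rm(F2)}, {\rm(F3)$_\omega$} and {\rm(F4)} for which \eqref{eq} has a nonzero bounded classical solution.
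\item[(iii)] There is an operator satisfying {\rm(F1)}, {\rm(F2)}, {\rm(F3)$_\omega$} and {\rm(F4)} for which \eqref{eq} has a nonzero viscosity solution with $0\le u\le4W(d)+C$. Thus $o$ cannot be replaced by $O$ in {\rm(i)}.
\end{enumerate}
\end{thm}

Part (i) uses neither (F1) nor (F2). Under the original degeneracy condition it takes the following form, which contains both elliptic theorems of \cite{LZ}.

\begin{cor}[Liouville-type theorem without additional hypotheses]\label{cor log}
Let $\Omega\neq\R^n$ be any domain, and assume {\rm(F3)} and {\rm(F4)}. Every viscosity solution of \eqref{eq} with $|u|\le o(\log^+(1/d)+|x|)$ vanishes. On the other hand, $2\log^+(1/d)$ solves \eqref{eq} for some $F$ satisfying {\rm(F1)--(F4)}.
\end{cor}

Condition (F3)$_\omega$ still asks $F$ to degenerate everywhere near $\partial\Omega$, at a rate depending only on $d$. Our second theorem removes this restriction. Fix a Whitney decomposition $\W$ of $\Omega$ \cite[Chapter VI, Theorem 1]{St}. This is a family of closed dyadic cubes with disjoint interiors and union $\Omega$ such that
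\begin{equation}\label{whitney}
\diam Q\le d(x)\le5\diam Q\quad\text{for all $x\in Q\in\W$.}
\end{equation}
Let $\ell_Q$ be the side length of $Q$. A \emph{chain} is a finite or infinite sequence of distinct cubes of $\W$ in which consecutive cubes intersect. Given positive numbers $\eta=(\eta_Q)_{Q\in\W}$, we replace both (F3) and (F4) by one assumption.
\begin{enumerate}
\item[(F)$_\eta$] (Degeneracy on Whitney cubes) As $\vep\to0$,
\[
\sup\big\{|F(x,p,X)|:\ x\in Q\in\W,\ \ell_Q|p|+\ell_Q^2|X|\le\vep\eta_Q\big\}\to0.
\]
\end{enumerate}
No relation between the numbers $\eta_Q$ is assumed, even for neighboring cubes.

\begin{thm}[Chain criterion]\label{thm chain}
Let $\Omega\ne\R^n$ be any domain and let $\eta_Q>0$, $Q\in\W$, be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_j\eta_{Q_j}=\infty$ for every infinite chain $(Q_j)$.
\item[(b)] For every $F$ satisfying {\rm(F)$_\eta$}, viscosity subsolutions of \eqref{eq} that are bounded above are nonpositive, and viscosity supersolutions that are bounded below are nonnegative.
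\item[(c)] For every $F$ satisfying {\rm(F1)}, {\rm(F2)} and {\rm(F)$_\eta$}, the only bounded viscosity solution of \eqref{eq} is $u\equiv0$.
\end{enumerate}
\end{thm}

Let us explain the method. The approach of \cite{LZ} is to derive the Dirichlet condition $u=0$ from the degeneracy, once $u$ is known to be continuous up to the boundary. We instead construct a smooth function which blows up at the boundary so slowly that $F$ is small on its derivatives. It is compared with $u$ directly, so no doubling of variables is involved. The construction rests on a smoothing operator for which the output on a closed Whitney cube depends only on the input on that same cube (Lemma \ref{lem smooth}). This locality is what allows arbitrary weights in Theorem \ref{thm chain}. As a by-product, under \eqref{div} and (F3)$_\omega$, every bounded solution of $u+F=f$ with bounded $f\in C(\overline\Omega)$ extends continuously to $\overline\Omega$ and equals $f$ on $\partial\Omega$ (Proposition \ref{prop bdry}). In \cite{LZ} such continuity is either assumed or deduced from (F5).

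Both criteria are also necessary and sufficient for parabolic equations; see Theorem \ref{thm par}. Section \ref{sec ex} contains applications. The necessity statements above refer to classes of operators, but for equations with a uniformly elliptic principal part we obtain in Theorem \ref{thm single} a criterion for each single equation. We also show in Example \ref{ex osc} that the criteria become false if the degeneracy is measured point by point rather than over cubes.

We close the introduction by comparing our results with earlier work. In one dimension, integral conditions of this kind go back to Feller \cite{Fe}. Linear boundary-degenerate equations are studied in \cite{PPT,PT,BP}, and symmetric drift-diffusion operators in general domains in \cite{NN}. For Schr\"odinger operators, Grigor'yan and Hansen \cite{GH} and, recently, Shiozawa and Takeda \cite{ST} give necessary and sufficient conditions by potential-theoretic and probabilistic methods. The latter paper includes potentials comparable to powers of $d$ in smooth domains, also for a nonlocal operator.

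The use of a proper barrier function is due to Khas'minskii \cite{Kh}. Bardi, Cesaroni and Rossi \cite{BCR} use the barrier $-\log d$ and the growth class $o(\log(1/d))$ for Bellman operators. They assume a $C^2$ boundary, or else Lipschitz coefficients and a differential inequality for $d$. Their hypotheses exploit the direction of the drift and are not comparable with ours. A logarithmic penalization in $C^2$ domains also appears in the H\"older estimate of \cite{LZ}. Mari and Pessoa \cite{MP} prove that Liouville-type properties are equivalent to the existence of Khas'minskii potentials for many nonlinear operators satisfying comparison. They also characterize the completeness of a Riemannian metric through the eikonal equation, and our Lemma \ref{lem eik} is a version of one direction of that result. Finally, Lemma \ref{lem smooth} is a variant of the classical construction of the regularized distance \cite[Chapter VI]{St}.

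\section{Implicit boundary conditions}

We use the standard notion of solution \cite{CIL}.

\begin{defi}
An upper semicontinuous function $u:\Omega\to\R$ is a \emph{subsolution} of $u+F=f$ if
\[
u(x)+F(x,\nabla\varphi(x),\nabla^2\varphi(x))\le f(x)
\]
whenever $\varphi$ is $C^2$ near $x\in\Omega$ and $u-\varphi$ has a local maximum at $x$. Supersolutions are defined symmetrically, and a \emph{solution} is both.
\end{defi}

If $u$ is a supersolution of $u+F=f$, then $-u$ is a subsolution for the operator $-F(x,-p,-X)$ and the right side $-f$. All our assumptions are invariant under this change, so it suffices to treat subsolutions.

By \eqref{whitney}, intersecting Whitney cubes have comparable sizes, and each compact subset of $\Omega$ meets only finitely many cubes. Since $\Omega$ is connected, any two cubes are joined by a chain.

\begin{lem}[Smoothing within cubes]\label{lem smooth}
There is $C_0=C_0(n)$ with the following property. For every function $D:\Omega\to\R$ there is $\psi\in C^\infty(\Omega)$ such that, for all $Q\in\W$ and $x\in Q$,
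\[
\inf_QD\le\psi(x)\le\sup_QD,\qquad
\ell_Q|\nabla\psi(x)|+\ell_Q^2|\nabla^2\psi(x)|\le C_0\osc_QD.
\]
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,1)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^n$. For $P\in\W$ let $h_P=\ell_P/8$. For each of the $9^n$ points $v\in P\cap h_P\mathbb Z^n$, put
\[
\chi_{P,v}(x)=\chi\big((x-v)/h_P\big).
\]
A point $x$ in the support of $\chi_{P,v}$ lies within $\frac18\diam P$ of $P$. Hence $x\in\Omega$ and $\frac78\diam P\le d(x)\le6\diam P$. If $x\in Q\in\W$, then \eqref{whitney} gives
\begin{equation}\label{sizes}
h_P<\ell_Q\le6\ell_P.
\end{equation}
The dyadic cube $Q$ is therefore a union of closed cells of the lattice $h_P\mathbb Z^n$. One of these cells meets the open cube $v+(-h_P,h_P)^n$, and every such cell has $v$ as a vertex. We conclude that
\begin{equation}\label{local}
Q\cap\operatorname{supp}\chi_{P,v}\ne\emptyset\quad\Longrightarrow\quad v\in Q.
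\end{equation}

By \eqref{sizes} and a volume count, at most $C(n)$ of the supports meet a given cube $Q$. Also $N:=\sum_{P,v}\chi_{P,v}\ge1$ in $\Omega$, because each point of $P$ is within $h_P/2$ of some $v\in P\cap h_P\mathbb Z^n$ in the maximum norm. Thus $\varphi_{P,v}=\chi_{P,v}/N$ is a smooth partition of unity with $|\nabla^k\varphi_{P,v}|\le C(n)\ell_Q^{-k}$ on $Q$ for $k=1,2$. Define
\[
\psi=\sum_{P,v}D(v)\varphi_{P,v}.
\]
For $x\in Q$, the value $\psi(x)$ is a convex combination of values of $D$ on $Q$, by \eqref{local}. The derivative bounds follow from \eqref{local} and the identity
\[
\nabla^k\psi(x)=\sum_{P,v}\big(D(v)-D(x)\big)\nabla^k\varphi_{P,v}(x),\qquad k=1,2.\qedhere
\]
\end{proof}

We apply the lemma first to a function of $d$. The scales at which $\omega$ is very small are discarded. This leaves room to add test functions with bounded derivatives.

\begin{lem}[Slow blow-up at the boundary]\label{lem psi}
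Assume \eqref{div} and {\rm(F3)$_\omega$}. There are a nonnegative $\psi\in C^\infty(\Omega)$ and constants $c,C>0$ such that:
\begin{enumerate}
\item[1)] $\psi\ge cW(d)-C$ in $\Omega$;
\item[2)] $\psi$, $\nabla\psi$ and $\nabla^2\psi$ are bounded on $\{d\ge s\}$ for every $s>0$;
\item[3)] for every $R>0$, we have $F(x,p+\xi,X+Y)\to0$ as $d(x)\to0$, uniformly for
\[
|p|,|X|\le R,\qquad|\xi|\le|\nabla\psi(x)|,\qquad|Y|\le|\nabla^2\psi(x)|+|\nabla\psi(x)|^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\sup\omega$. Put $\omega_1(t)=(\omega^*(t)-\sqrt t)^+$ for $t\le1$ and $\omega_1(t)=0$ for $t>1$. For a small $c=c(n,M)>0$ to be chosen, let $\psi$ be given by Lemma \ref{lem smooth} for
\[
D(x)=c\int_{5d(x)}^\infty\frac{\omega_1(t)}t\,dt.
\]
Then $D\ge0$ and $D\ge c\,(W(d)-M\log5-2)$. Writing $\delta_Q=5\diam Q$, we have $\delta_Q\le5d\le5\delta_Q$ on $Q$, so
\begin{equation}\label{osc}
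\osc_QD\le2c\sup_{[\delta_Q,5\delta_Q]}\omega_1\le2cM.
\end{equation}
This proves 1) and 2).

To prove 3), let $x\in Q$ with $5\delta_Q\le1$. Choose $t\in[\delta_Q,5\delta_Q]$ maximizing $\omega_1$ on this interval, and $\delta\in[t,2t]$ with $\omega(\delta)=\omega^*(t)$. Then
\[
d(x)\le\delta\le50\sqrt n\,\ell_Q\le50\,d(x).
\]

Suppose first that $\omega_1(t)>0$. By \eqref{osc} we have $\osc_QD\le2c\,\omega(\delta)$. Hence, if $c$ is small in terms of $n$ and $M$,
\[
|\nabla\psi(x)|\le\frac{\omega(\delta)}{2\delta},\qquad
|\nabla^2\psi(x)|+|\nabla\psi(x)|^2\le\frac{\omega(\delta)}{2\delta^2}.
\]
Moreover $\omega(\delta)>\sqrt{\delta/2}$, so $R\le\omega(\delta)/(2\delta)\le\omega(\delta)/(2\delta^2)$ once $d(x)$ is small in terms of $R$. It follows that $|F(x,p+\xi,X+Y)|\le\mu_\omega(\delta)$, which tends to zero with $d(x)$.

Suppose next that $\omega_1(t)=0$. Then $D$ is constant on $Q$, and $\xi$ and $Y$ vanish. By \eqref{div} there are $\delta_j\to0$ with $\omega(\delta_j)\ge\sqrt{\delta_j}$. For all large $j$ we therefore have $|F(x,p,X)|\le\mu_\omega(\delta_j)$ whenever $d(x)\le\delta_j$ and $|p|,|X|\le R$. Since $\mu_\omega(\delta_j)\to0$, the proof is complete.
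\end{proof}

In what follows $\rho(s)=\sqrt{1+s^2}-1$. This function is nonnegative and satisfies $\rho(s)\ge|s|-1$ and $|\rho'|,|\rho''|\le1$. The gradient and Hessian of $x\mapsto\rho(|x|)$ also have norm at most $1$.

The next result should be compared with \cite[Proposition 2.3]{LZ}, which requires (A) and the continuity of the semicontinuous envelope of $u$ at the boundary point.

\begin{prop}[Implicit Dirichlet condition]\label{prop bdry}
Let $\Omega\neq\R^n$ be any domain, and assume \eqref{div} and {\rm(F3)$_\omega$}. Let $f:\Omega\to\R$ be bounded, and let $u\le o(\Phi)$ be a subsolution of $u+F=f$. Then
\[
\limsup_{x\to x_0}u(x)\le\limsup_{x\to x_0}f(x)\quad\text{for every $x_0\in\partial\Omega$.}
\]
Consequently, if $f\in C(\overline\Omega)$ is bounded, every solution with $|u|\le o(\Phi)$ extends continuously to $\overline\Omega$, with $u=f$ on $\partial\Omega$.
\end{prop}

\begin{proof}
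Take $x_j\to x_0$ with $u(x_j)\to L:=\limsup_{x\to x_0}u(x)$. We may assume $L>-\infty$. Fix $K\ge1$, let $\psi$ be as in Lemma \ref{lem psi}, and set
\[
\varphi(x)=K\rho(|x-x_0|),\qquad w_j=u-\varphi-\rho\big(\psi-\psi(x_j)\big).
\]
The last term penalizes motion both toward and away from the boundary. The growth assumption and 1) give $u\le\frac12(\psi+|x-x_0|)+C$. Hence
\begin{equation}\label{wj}
w_j(x)\le C_K+\tfrac12\psi(x)-|\psi(x)-\psi(x_j)|-\tfrac12|x-x_0|,
\end{equation}
with $C_K$ independent of $j$. The right side tends to $-\infty$ as $x$ leaves the compact subsets of $\Omega$, so $w_j$ attains its maximum at some $y_j\in\Omega$.

The numbers $w_j(y_j)\ge u(x_j)-\varphi(x_j)$ are bounded below. Thus \eqref{wj} yields $\psi(x_j)\le\frac32\psi(y_j)+C$. Since $\psi(x_j)\to\infty$, we get $\psi(y_j)\to\infty$, and so $d(y_j)\to0$ by 2). The subsolution inequality at $y_j$, together with 3) for $R=K$, now gives $u(y_j)\le f(y_j)+o(1)$. Therefore
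\[
u(x_j)-\varphi(x_j)\le u(y_j)-\varphi(y_j)\le\sup_{x\in\Omega}\big(f(x)-K\rho(|x-x_0|)\big)+o(1).
\]
Letting $j\to\infty$ and then $K\to\infty$ gives $L\le\limsup_{x\to x_0}f(x)$.
\end{proof}

\section{Liouville-type theorems}

\subsection{Nonexistence of nontrivial solutions}\label{sec non}

We say that a nonnegative $\Psi\in C^2(\Omega)$ is a \emph{barrier} for $F$ if its sublevel sets are compact and
\[
\theta(\vep):=\sup_{x\in\Omega}\big|F(x,\vep\nabla\Psi(x),\vep\nabla^2\Psi(x))\big|\to0\quad\text{as $\vep\to0+$.}
\]

\begin{lem}[Khas'minskii-type test]\label{lem test}
If $\Psi$ is a barrier for $F$, then every subsolution of \eqref{eq} with $u\le o(\Psi)$ is nonpositive.
\end{lem}

\begin{proof}
Let $\vep>0$. Since $u-\frac\vep2\Psi$ is bounded above, $u-\vep\Psi$ attains its maximum at some $y\in\Omega$. For every $x\in\Omega$ we obtain $u(x)-\vep\Psi(x)\le u(y)\le\theta(\vep)$. Now let $\vep\to0$.
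\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}(i)]
Let $\psi$ be as in Lemma \ref{lem psi}, and put $\Psi=\psi+\rho(|x|)$. By 1), we have $\Psi\ge c\Phi-C$ for some $c,C>0$. So $\Psi$ has compact sublevel sets, and $u\le o(\Phi)$ implies $u\le o(\Psi)$.

Let $\sigma>0$. By 3) with $R=1$, there is $s>0$ such that $|F(x,\vep\nabla\Psi,\vep\nabla^2\Psi)|\le\sigma$ on $\{d\le s\}$ for all $0<\vep\le1$. By 2) and (F4), the same bound holds on $\{d\ge s\}$ for small $\vep$. Hence $\Psi$ is a barrier, and Lemma \ref{lem test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm chain}, {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}]
Assume (a) and fix $Q_0\in\W$. Call the sum of the numbers $\eta_Q$ over a chain its weight. Let $S(Q)$ be the infimum of the weights of chains from $Q_0$ to $Q$.

We claim that $\{Q:S(Q)<M\}$ is finite for every $M$. Otherwise the finite chains starting at $Q_0$ with weight less than $M$ would form an infinite tree in which each vertex has finitely many successors. By K\"onig's lemma there would be an infinite chain of weight at most $M$, contrary to (a).

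Define $D(x)=\min\{S(Q):x\in Q\in\W\}$. If $Q\cap Q'\ne\emptyset$, then $S(Q)\le S(Q')+\eta_Q$. Consequently
\[
S(Q)-\eta_Q\le D\le S(Q)\quad\text{on $Q$.}
\]
Lemma \ref{lem smooth} provides a smooth $\Psi\ge0$ with
\[
\ell_Q|\nabla\Psi|+\ell_Q^2|\nabla^2\Psi|\le C_0\eta_Q\quad\text{on every $Q\in\W$.}
\]
If $x\in Q$ and $\Psi(x)<M$, then $\inf_QD<M$, so $Q$ meets one of the finitely many cubes with $S<M$. Hence $\Psi$ has compact sublevel sets. By (F)$_\eta$ it is a barrier, and (b) follows from Lemma \ref{lem test}.

Finally, (F)$_\eta$ gives $F(x,0,0)=0$, so $u\equiv0$ is a solution under (F2). Thus (b) implies (c).
\end{proof}

\subsection{Existence of nontrivial solutions}\label{sec exist}

We now show that the assumptions are optimal in every domain.

\begin{proof}[Proof of Theorem \ref{thm rate}(ii)]
We use a diffusion along the rays issuing from one boundary point. Take a point of $\Omega$ and a boundary point nearest to it. After a translation, these points are $Re$ and $0$, with $|e|=1$ and $B_R(Re)\subset\Omega$. Let $r_0=\min\{1,R/2\}$ and
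\[
\Gamma=\{x:\ 0<|x|\le r_0,\ \la x,e\ra\ge|x|/2\}.
\]
For $x\in\Gamma$ we have $R^2-|x-Re|^2\ge R|x|/2$. Hence $\Gamma\subset\Omega$ and
\begin{equation}\label{cone}
d(x)\ge R-|x-Re|\ge|x|/4\quad\text{on $\Gamma$.}
\end{equation}

Since \eqref{div} fails, $I(t)=\int_0^t\omega^*(s)s^{-1}\,ds$ is finite and tends to $0$ with $t$. Define
\[
q(r)=\int_{r/8}^{r_0/8}\frac{\omega^*(t)}{I(t)^{1/2}\,t^3}\,dt\quad(0<r\le r_0),\qquad q(r)=0\quad(r>r_0).
\]
This function is continuous and nonincreasing, and it is positive on $(0,r_0)$. By Fubini's theorem, $\int_0^{r_0}rq(r)\,dr=64\,I(r_0/8)^{1/2}<\infty$. Since $\omega^*\ge\omega(\delta)$ on $[\delta/2,\delta]$, we also have
\begin{equation}\label{qlow}
q(r)\ge\frac{\omega(\delta)}{I(\delta)^{1/2}\,\delta^2}\quad\text{for $0<r\le4\delta\le r_0/2$.}
\end{equation}
Put
\begin{equation}\label{g}
g(r)=\int_r^\infty(t-r)q(t)\,dt.
\end{equation}
Then $g\in C^2((0,\infty))$ is bounded, $g''=q$, and $g=0$ on $[r_0,\infty)$. Let $\alpha=g/q$ on $(0,r_0)$ and $\alpha=0$ on $[r_0,\infty)$. The monotonicity of $q$ gives $\alpha(r)\le(r_0-r)^2/2$ on $(0,r_0)$. So $\alpha$ is bounded and continuous, and $g=\alpha g''$ on $(0,\infty)$.

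Choose smooth functions $\zeta,\zeta_1$ on the unit sphere with values in $[0,1]$ such that $\zeta(e)=1$, $\zeta_1=1$ on the support of $\zeta$, and $\zeta_1(\nu)=0$ when $\la\nu,e\ra\le1/2$. With $\nu=x/|x|$, set
\[
u(x)=g(|x|)\zeta(\nu),\qquad A(x)=\alpha(|x|)\zeta_1(\nu)\,\nu\otimes\nu\qquad(x\in\Omega).
\]
Then $u\in C^2(\Omega)$ is bounded and nonzero, and $\tr(A\nabla^2u)=\alpha g''\zeta=u$. The matrix $A$ is bounded, continuous and nonnegative, so (F1), (F2) and (F4) hold.

It remains to check (F3)$_\omega$. If $A(x)\ne0$ and $d(x)\le\delta\le r_0/8$, then $|x|\le4\delta$ by \eqref{cone}. For $|X|\le\omega(\delta)/\delta^2$, the bound \eqref{qlow} therefore gives
\[
|\tr(A(x)X)|\le\frac{g(0+)}{q(|x|)}\,|X|\le g(0+)I(\delta)^{1/2},
\]
and the right side tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}(iii)]
Let $P:(0,\infty)\to(0,\infty)$ be continuous, nonincreasing, and constant on $[1,\infty)$. Define
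\begin{equation}\label{PU}
U(s)=2\int_{\min\{s,1\}}^1P(t)\,dt,\qquad
F(x,p)=-U(d(x))\min\Big\{1,\Big(\frac{|p|}{P(d(x))}-1\Big)^+\Big\}.
\end{equation}
This operator satisfies (F1), (F2) and (F4), and it vanishes when $|p|\le P(d(x))$.

We check that $u=U(d)$ solves \eqref{eq}. It is a supersolution because $F\ge-u$. The subsolution inequality is trivial where $d\ge1$. Suppose $u-\varphi$ has a local maximum at a point $x$ with $d(x)<1$. Along the segment from $x$ to a nearest boundary point, $d$ decreases with unit speed, so $|\nabla\varphi(x)|\ge2P(d(x))$. Hence $u(x)+F(x,\nabla\varphi(x))=0$.

Now take $P(s)=\max_{s\le\delta\le1}\omega(\delta)/\delta$ for $s\le1$. Then $\mu_\omega(\delta)=0$ for $\delta\le1$. Since $\omega(\delta)/\delta\le\int_{\delta/2}^\delta\omega^*(t)t^{-2}\,dt$, we have $P(s)\le\int_{s/2}^1\omega^*(t)t^{-2}\,dt$. Fubini's theorem gives $U(s)\le4W(s/2)\le4W(s)+C$.
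\end{proof}

\begin{proof}[Proof of Corollary \ref{cor log}]
Let $\Phi_0=\log^+(1/d)+|x|$ and
\[
m(s)=\sup\big\{|u(x)|/(1+\Phi_0(x)):\ d(x)\le s\big\}.
\]
The function $m$ is bounded and nondecreasing, and $m(0+)=0$. Choose a modulus of continuity $\omega$ with $\omega(s)\ge m(s)^{1/2}+1/\log(4/s)$ on $(0,2]$. Then \eqref{div} and (F3)$_\omega$ hold, and $W(s)\ge m(s)^{1/2}\log^+(1/s)$. Therefore
\[
|u(x)|\le m(d(x))(1+|x|)+m(d(x))^{1/2}\,W(d(x)).
\]
On each set $\{d\ge s\}$, the hypothesis gives $|u|\le o(|x|)$. Together these bounds show that $|u|\le o(\Phi)$, so $u\equiv0$ by Theorem \ref{thm rate}(i). For the last assertion, use \eqref{PU} with $P(s)=1/\min\{s,1\}$.
\end{proof}

To finish the proof of Theorem \ref{thm chain} we use the eikonal equation. A locally Lipschitz path $\gamma:[0,\infty)\to\Omega$ is called \emph{divergent} if it eventually leaves every compact subset of $\Omega$. For a function $c>0$, its $c$-length is $\int_\gamma c\,ds$.

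\begin{lem}[Solutions generated by a short path]\label{lem eik}
Let $c\in C(\Omega)$ be positive, and suppose that some divergent path has finite $c$-length. Let $\tau(x)$ be the infimum of the $c$-lengths of divergent paths starting at $x$. Then $\tau\in C(\Omega)$ and $\inf\tau=0$. Moreover, $u=e^{-\tau}$ and $v=(t-\tau)^+$ are solutions of
\[
u-\frac{|\nabla u|}{c(x)}=0\quad\text{in $\Omega$},\qquad
v_t-\frac{|\nabla v|}{c(x)}=0\quad\text{in $\Omega\times(0,\infty)$.}
\]
\end{lem}

\begin{proof}
The function $\tau$ is finite because $\Omega$ is connected, and the tails of the given path show that $\inf\tau=0$. Fix $x$ and write $c=c(x)$. Attaching segments to paths, we find
\begin{equation}\label{E1}
|\tau(y)-\tau(x)|\le(c+o(1))|y-x|\quad\text{as $y\to x$.}
\end{equation}
For small $r$, a path from $x$ with $c$-length at most $\tau(x)+r^2$ crosses $\partial B_r(x)$. Its first crossing point $y_r$ satisfies, in view of \eqref{E1},
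\begin{equation}\label{E2}
\tau(x)-\tau(y_r)=cr+o(r).
\end{equation}
If $u-\varphi$ has a local maximum at $x$, then \eqref{E2} gives $|\nabla\varphi(x)|\ge cu(x)$. At a local minimum, \eqref{E1} gives the opposite inequality. Thus $u$ is a solution.

Let $v-\varphi$ have a local maximum at $(x,t)$. The function $v$ takes the same value at $(x,t)$ and at $(y_r,t-\tau(x)+\tau(y_r))$. By \eqref{E2}, we get $c\varphi_t\le|\nabla\varphi|$ at $(x,t)$. Now let $v-\varphi$ have a local minimum at $(x,t)$. For $|e|=1$, $c'>c$ and small $r$, \eqref{E1} gives $v(x+re,t-c'r)\le v(x,t)$. Hence $\la\nabla\varphi,e\ra\le c'\varphi_t$, and so $|\nabla\varphi|\le c\varphi_t$ at $(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm chain}, {\rm(c)}$\Rightarrow${\rm(a)}]
Suppose that $\sum_j\eta_{Q_j}<\infty$ for an infinite chain $(Q_j)$. For each $j$, join the center of $Q_j$ to a point of $Q_j\cap Q_{j+1}$ by a segment, and join this point to the center of $Q_{j+1}$. The resulting path $\gamma$ is divergent. Apart from the junction points, it lies in the interiors of the cubes $Q_j$. Its length in $Q_j$ is at most $\sqrt n\,\ell_{Q_j}$, and its length in any other Whitney cube is zero.

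Enumerate $\W=\{P_1,P_2,\dots\}$. Choose $\chi_i\in C_c(\Omega)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $P_i$, supported within $\frac18\diam P_i$ of $P_i$. Since $\gamma$ has finite length in compact sets, we may shrink the supports so that
\[
\frac{\eta_{P_i}}{\ell_{P_i}}\int_{\gamma\setminus P_i}\chi_i\,ds\le2^{-i}.
\]
The sum $c=\sum_i\eta_{P_i}\ell_{P_i}^{-1}\chi_i$ is locally finite, hence continuous. It satisfies $c\ge\eta_Q/\ell_Q$ on each $Q\in\W$, and
\[
\int_\gamma c\,ds\le\sqrt n\sum_j\eta_{Q_j}+1<\infty.
\]
The operator $F=-|p|/c(x)$ satisfies (F1), (F2) and (F)$_\eta$. By Lemma \ref{lem eik}, equation \eqref{eq} has a solution with $0<u\le1$, so (c) fails.
\end{proof}

\section{Generalization for parabolic equations}

Let $0<T<\infty$, and consider
\begin{equation}\label{par}
u_t+H(x,u,\nabla u,\nabla^2u)=0\quad\text{in $\Omega\times(0,T)$,}
\end{equation}
where $H(x,r,p,X)$ is nondecreasing in $r$. Solutions are understood in the viscosity sense. We impose our assumptions only on
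\[
F(x,p,X):=H(x,0,p,X).
\]

\begin{thm}[Parabolic Liouville-type theorem]\label{thm par}
Let $\Omega\ne\R^n$ be any domain.
\begin{enumerate}
\item[(i)] Let $u$ be upper semicontinuous in $\Omega\times[0,T)$ and a subsolution of \eqref{par}, with $u(\cdot,0)\le0$ in $\Omega$. Assume one of the following:
\begin{enumerate}
\item[1)] \eqref{div}, {\rm(F3)$_\omega$} and {\rm(F4)} hold, and $\sup_tu(\cdot,t)\le o(\Phi)$;
\item[2)] condition {\rm(a)} of Theorem \ref{thm chain} and {\rm(F)$_\eta$} hold, and $u$ is bounded above.
\end{enumerate}
Then $u\le0$. The symmetric statement holds for supersolutions.
\item[(ii)] If \eqref{div} fails, there is a continuous operator $H=-|p|/c(x)$ satisfying {\rm(F3)$_\omega$} and {\rm(F4)} for which \eqref{par} has a nonzero solution with $0\le u\le t$. If {\rm(a)} fails, the same is true with {\rm(F)$_\eta$} in place of {\rm(F3)$_\omega$} and {\rm(F4)}.
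\end{enumerate}
\end{thm}

Part (i) contains \cite[Theorems 4.4 and 4.5]{LZ}. It needs neither continuity up to the lateral boundary nor uniform attainment of the initial value, and the structure conditions (F5) and (F6) of that paper are absent.

\begin{proof}
(i) In either case, Section \ref{sec non} provides a barrier $\Psi$ for $F$ with $\sup_tu(\cdot,t)\le o(\Psi)$. Suppose $u(x_0,t_0)>0$, and fix $\sigma>0$ with $u(x_0,t_0)>\sigma/(T-t_0)$. For all small $\vep>0$, the function
\[
u(x,t)-\vep\Psi(x)-\frac{\sigma}{T-t}
\]
is positive at $(x_0,t_0)$ and negative outside a compact subset of $\Omega\times[0,T)$. It therefore attains a positive maximum at some $(y,s)$. Here $u(y,s)>0$, and so $s>0$. The subsolution inequality and the monotonicity of $H$ give
\[
\frac\sigma{T^2}\le-H\big(y,u(y,s),\vep\nabla\Psi(y),\vep\nabla^2\Psi(y)\big)\le\theta(\vep).
\]
This is impossible for small $\vep$.

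(ii) By Lemma \ref{lem eik}, it suffices to find $c$ such that $H$ satisfies the required assumptions and some divergent path has finite $c$-length. If (a) fails, such a function was constructed at the end of Section \ref{sec exist}. If \eqref{div} fails, let $c(x)=1-g'(d(x))\ge1$, with $g$ as in \eqref{g}. Then (F4) holds. For $d(x)\le\delta\le r_0/8$, the bound \eqref{qlow} gives
\[
c(x)\ge\int_\delta^{2\delta}q(r)\,dr\ge\frac{\omega(\delta)}{I(\delta)^{1/2}\,\delta},
\]
which implies (F3)$_\omega$. The segment from any $x\in\Omega$ to a nearest boundary point has $c$-length at most $d(x)+g(0+)$.
\end{proof}

\section{Examples}\label{sec ex}

In this section $\Omega$ is bounded.

\begin{example}[Hamilton-Jacobi-Isaacs equations]\label{ex hji}
Let $a>0$ and $b\ge0$ be continuous nondecreasing functions on $(0,\infty)$, and suppose that
\[
|F(x,p,X)|\le a(d(x))|X|+b(d(x))|p|.
\]
This covers Isaacs operators whose coefficients obey the corresponding bounds, with no Lipschitz condition. We claim that bounded solutions of \eqref{eq} vanish provided that
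\begin{equation}\label{feller}
\int_0^1\frac{s\,ds}{a(s)+s\,b(s)}=\infty.
\end{equation}

Condition (F4) is clear. Let $\beta(s)=s^2/(a(s)+sb(s))$ and $\omega_0=\min\{\beta,1\}$. If $\beta(s)\ge1$, then $\omega_0\ge1/4$ on $[s/2,s]$. Either this happens for arbitrarily small $s$, or $\omega_0=\beta$ near $0$. In both cases
\[
J(\delta):=1+\int_\delta^2\frac{\omega_0(t)}t\,dt\to\infty\quad\text{as $\delta\to0$.}
\]
The rate $\omega=\omega_0/J$ satisfies $\int_\delta^2\omega(t)t^{-1}\,dt=\log J(\delta)$ and $\mu_\omega\le1/J$. So Theorem \ref{thm rate}(i) applies.

For instance, one may take $a(s)=s^2\log(1/s)$ and $b(s)=s\log(1/s)$ for small $s$. Operators of this size need not satisfy (F3).
\end{example}

For a uniformly elliptic principal part, the test \eqref{feller} is necessary for each single equation, as long as the complement of $\Omega$ is not too thin. Let $\M^+(X)=\Lambda\tr X^+-\lambda\tr X^-$ be the Pucci operator with $0<\lambda\le\Lambda$. Let $G:\Sy^n\to\R$ satisfy
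\[
G(0)=0,\qquad G(X)-G(Y)\le\M^+(Y-X)\quad\text{for all $X,Y\in\Sy^n$.}
\]
Put $R_0=\max_{\overline\Omega}d$. We assume the exterior corkscrew condition: there is $\kappa\in(0,1)$ such that $B_r(z)\setminus\Omega$ contains a ball of radius $\kappa r$ whenever $z\in\partial\Omega$ and $0<r\le R_0$. Every bounded Lipschitz domain has this property.

\begin{thm}[Criterion for a single equation]\label{thm single}
Let $\Omega$ and $G$ be as above, and let $a:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Then $u\equiv0$ is the only bounded solution of
\begin{equation}\label{single}
u+a(d(x))\,G(\nabla^2u)=0\quad\text{in $\Omega$}
\end{equation}
if and only if $\int_0^1s\,a(s)^{-1}\,ds=\infty$.
\end{thm}

\begin{proof}
Since $|G(X)|\le n\Lambda|X|$, sufficiency follows from Example \ref{ex hji}. Assume that the integral converges. We first construct a positive subsolution. Let $\beta=(1+(n-1)\Lambda)/\lambda$ and
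\[
\Theta(t)=2^{\beta+1}\int_\kappa^ts^{-\beta}\big((3-s)^+\big)^2\,ds\qquad(t>0).
\]
Then $\Theta$ is $C^2$, nondecreasing and constant on $[3,\infty)$, and $\Theta''(t)\le-\beta\Theta'(t)/t$. Hence
\begin{equation}\label{hopf}
\M^+\big(\nabla^2[\Theta(|x|)]\big)\le-\frac{\Theta'(|x|)}{|x|}\le
\begin{cases}-1,&0<|x|\le2,\\ 0,&|x|>2.\end{cases}
\end{equation}
For $k\ge0$, let $r_k=2^{-k}R_0$ and $Y_k=\{y\in\R^n:\dist(y,\Omega)\ge\kappa r_k\}$. Define
\[
V(x)=\sum_{k\ge0}\frac{r_k^2}{a(r_{k+1})}\,\Theta\Big(\frac{\dist(x,Y_k)}{r_k}\Big).
\]
The convergence of the integral and the monotonicity of $a$ give $\sum_kr_k^2/a(r_{k+1})<\infty$. So $V$ is bounded, continuous and nonnegative in $\Omega$.

Fix $\bar x\in\Omega$, and let $y_k\in Y_k$ be nearest to $\bar x$. Let $\widetilde V$ be the same series with $|x-y_k|$ in place of $\dist(x,Y_k)$. Then $\widetilde V\ge V$, with equality at $\bar x$. Since $|x-y_k|\ge d(x)$, all but finitely many terms of $\widetilde V$ are constant near $\bar x$, and $\widetilde V$ is $C^2$ there. For the index $k$ with $r_{k+1}<d(\bar x)\le r_k$, the corkscrew condition gives $|\bar x-y_k|\le2r_k$. By \eqref{hopf} and the subadditivity of $\M^+$,
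\[
\M^+(\nabla^2\widetilde V(\bar x))\le-\frac1{a(r_{k+1})}\le-\frac1{a(d(\bar x))}.
\]
The function $w=e^{-\widetilde V}$ touches $e^{-V}$ from below at $\bar x$ and satisfies $-\nabla^2w\le w\nabla^2\widetilde V$. Therefore
\begin{equation}\label{wsub}
a(d)\,G(\nabla^2w)\le a(d)\,w\,\M^+(\nabla^2\widetilde V)\le-w\quad\text{at $\bar x$.}
\end{equation}

Exhaust $\Omega$ by smooth domains $\Omega_j\Subset\Omega$. After division by $a(d)$, equation \eqref{single} in $\Omega_j$ is uniformly elliptic, with principal part independent of $x$ and a positive continuous coefficient of $u$. Perron's method \cite[Section 4]{CIL}, with the usual exterior sphere barriers, gives a solution $u_j\in C(\overline{\Omega_j})$ with $u_j=1$ on $\partial\Omega_j$ and $0\le u_j\le1$.

We claim that $u_j\ge e^{-V}$. Otherwise $u_j-e^{-V}$ has a negative minimum at some $\bar x\in\Omega_j$. Then $u_j-w$ also has a minimum at $\bar x$. The supersolution inequality and \eqref{wsub} give $u_j(\bar x)\ge w(\bar x)$, a contradiction.

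The interior H\"older estimate \cite[Proposition 4.10]{CC} shows that $(u_j)$ is locally equicontinuous. A subsequence converges locally uniformly to a solution of \eqref{single} with $e^{-\sup V}\le u\le1$.
\end{proof}

\begin{example}[Degeneracy on a sparse set]
Let $a\in C(\Omega)$ be positive and $F=-a(x)\tr X$. Then (F)$_\eta$ holds with $\eta_Q=\ell_Q^2/\max_Qa$. By Theorem \ref{thm chain}, the equation $u=a(x)\Delta u$ has no nonzero bounded solution if $a\le d^2$ on a family of cubes which every infinite chain meets infinitely often. Elsewhere $a$ may be arbitrarily large.

For example, it is enough that $a\le d^2$ on the layers $\{r_k\le d\le25r_k\}$ for some sequence $r_k\to0$. Indeed, an infinite chain meets $\{d=5r_k\}$ for all large $k$, and a cube meeting this level set lies in the layer. Such an operator need not satisfy (F3)$_\omega$ for any rate with \eqref{div}.
\end{example}

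It is natural to ask whether the monotonicity of $a$ can be dropped from Example \ref{ex hji}. In the same spirit, one may hope to replace the numbers $\eta_Q$ by an arbitrary continuous weight $\eta(x)$, and condition (a) by the completeness of the metric $\eta(x)|dx|/d(x)$. Both statements are false, even in a ball.

\begin{example}[Oscillating degeneracy]\label{ex osc}
Let $n\ge2$, $\Omega=B_1(0)$ and $N\ge1$. Define
\[
w(s)=s^{-1/2}\big(2+\sin(s^{-N})\big),\qquad u(x)=1+\int_0^{|x|}r\,w(1-r)\,dr.
\]
Then $u\in C^2(\Omega)$ and $1\le u\le7$. With $s=d(x)=1-|x|$, the largest eigenvalue of the Hessian is
\[
\lambda_{\max}(\nabla^2u)=w(s)+(1-s)\big(-w'(s)\big)^+.
\]
The quotient $u/\lambda_{\max}(\nabla^2u)$ is a positive continuous function $a(s)$ of $s$ alone, and $a(s)\le7\sqrt s$. By construction,
\[
u-a(d(x))\,\lambda_{\max}(\nabla^2u)=0\quad\text{in $\Omega$.}
\]
Since $-w'(s)\ge Ns^{-N-3/2}\cos(s^{-N})$, we nevertheless have
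\[
\int_0^1\frac{s^N}{a(s)}\,ds\ge\frac N7\int_0^1(1-s)\,s^{-3/2}\big(\cos(s^{-N})\big)^+\,ds=\infty.
\]
In particular, \eqref{feller} holds with $b=0$, and the metric associated with $\eta=d^2/a(d)$ is complete. Yet the equation has a nonzero bounded classical solution.
\end{example}

In the last example, diffusion tangential to the spheres carries the solution across the thin layers where $a$ is small. An exact criterion for coefficients that oscillate inside the Whitney cubes would thus have to take the curvature of such layers into account. We do not know such a criterion.

\end{document}
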